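\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nonum}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\def\K{\mathbb{K}}
\def\KK{\mathbb{F}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\D{\mathcal{D}}
\def\p{\mathfrak{p}}
\def\Pf{\mathrm{Pf}}

\title{Thickened lines and the strong Lefschetz problem in height three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=\K[x,y,z]/(f_1,f_2,f_3)$ be an Artinian complete intersection of socle degree $e$ in characteristic zero, and let $\ell$ be a general linear form. The strong Lefschetz conjecture predicts that $\ell^k:A_i\to A_{i+k}$ always has maximal rank. We prove this whenever $|2i+k-e|\geq k/2-1$, with no hypothesis on the generators or their degrees. This does not settle the conjecture, but for every $k$ it halves the range of degrees left undecided by the weak Lefschetz property. The proof rests on a Grauert--M\"ulich theorem for thickened lines: if $\F$ is a rank two bundle on $\P^2$ and $k\geq 2c_1(\F)+4$, then every section of $\F$ on a general $k$-fold line extends to the plane.
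\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero. A standard graded Artinian $\K$-algebra $A$ has the \textit{strong Lefschetz property} if, for a general linear form $\ell$, every multiplication map
\begin{equation}\label{Lefschetz map}
\ell^k:\,A_i\longrightarrow A_{i+k}
\end{equation}
is injective or surjective. It has the \textit{weak Lefschetz property} if this holds for $k=1$. Stanley \cite{Stanley80} and Watanabe \cite{Watanabe87} proved the strong property for monomial complete intersections, and it follows for general ones by semicontinuity. A long-standing conjecture asserts that it holds for every complete intersection, see \cite{RRR91,MN13}. We refer to \cite{BMMN26} for recent progress on the weak property in any number of variables.

The conjecture is true in two variables \cite{HMNW03}, so the first open case is that of
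$$A=R/(f_1,f_2,f_3),\qquad R=\K[x,y,z].$$
Write $d_j=\deg f_j$, and let $e=d_1+d_2+d_3-3$ be the socle degree. The syzygies of $f_1,f_2,f_3$ form a rank two bundle on $\P^2$ whose first cohomology module is $A$. By restricting this bundle to a general line and applying the Grauert--M\"ulich theorem, Harima, Migliore, Nagel, and Watanabe \cite{HMNW03} showed that $A$ has the weak Lefschetz property, see also \cite{BK07}. Dimca and Popescu \cite{DP16} obtained an analogue for three forms with finitely many common zeros in $\P^2$, and Failla, Flores, and Peterson \cite{FFP21} treated arbitrary rank two bundles. Marangone \cite{Marangone24} proved that (\ref{Lefschetz map}) has maximal rank for $k=2$, a case related to Hulek's jumping lines of the second kind \cite{Hulek79}.

For larger $k$ one may compose the maps given by the weak Lefschetz property. This shows that (\ref{Lefschetz map}) has maximal rank when $|2i+k-e|\geq k-1$. Essentially, these are the maps that stay on one side of the middle degree. A map that crosses the middle is governed by the restriction of the bundle to the nonreduced curve $\ell^k=0$, where the splitting type on a line no longer suffices. In this paper we study this restriction directly. Our main results, Theorem \ref{extension theorem}, Theorem \ref{Lefschetz theorem}, and Corollary \ref{strings}, are summarized as follows.

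\begin{thm-nonum}
Let $\ell$ be a general linear form and let $k\geq 1$.
\begin{enumerate}
\item[(i)] If $\F$ is a rank two vector bundle on $\P^2$ and $k\geq 2c_1(\F)+4$, then every section of $\F$ on the scheme $\ell^k=0$ is the restriction of a global section.
\vspace{1mm}

\item[(ii)] If $A$ is an Artinian complete intersection in three variables with socle degree $e$, then the map $\ell^k:A_i\to A_{i+k}$ is injective for $4i+3k\leq 2e+2$ and surjective for $4i+k\geq 2e-2$. In particular, it has maximal rank whenever $|2i+k-e|\geq k/2-1$.
\vspace{1mm}

\item[(iii)] If a Jordan string of $\ell$ on $A$ occupies the degrees $p,p+1,\ldots,q$, then
$$\frac{3p+q}{4}\leq \frac e2\leq \frac{p+3q}{4}.$$
\end{enumerate}
\end{thm-nonum}

Part (iii) shows what is gained and what is missing. The weak Lefschetz property says that every string comes within $1/2$ of the middle degree $e/2$. The strong Lefschetz property says that $e/2$ is the midpoint of every string. We prove that $e/2$ lies in the middle half of every string, and we do not prove the full conjecture. For each $k$, at most $\lfloor (k-1)/2\rfloor$ values of $i$ remain undecided. The cases $k=1,2$ of (ii) recover the results of \cite{HMNW03,Marangone24}, which are not used in the proof.

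Our starting point is to differentiate a section with respect to the coefficients of the line. This idea underlies the Grauert--M\"ulich theorem \cite{GM75,Barth77}, and it is applied to families of divisors by Ein, K\"uchle, and Lazarsfeld \cite{EKL95}. On a thick enough line, the wedge products of the derivatives are polynomials on the whole plane. We show that they form an alternating matrix of rank at most two, and we construct from this matrix a global bundle with a flat connection. The rank argument is in the spirit of the flat extension theorem for moment matrices \cite{CF96}. We then map the new bundle to $\F$ along the line, and a degree count shows that this map has no poles.

The paper is organized as follows. Section \ref{Prelim} fixes notation for syzygy bundles, the generic line, and connections. In Section \ref{Sections} we attach the alternating matrix to a section, which leads to two cases. These are treated in Sections \ref{degenerate section} and \ref{nondegenerate section}. Section \ref{Lefschetz section} derives the Lefschetz statements, and Section \ref{Questions} lists some open questions.

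\section{Preliminaries}\label{Prelim}

We use two standard facts about a smooth surface \cite[\S 1]{Hartshorne80}. Reflexive sheaves are locally free. Also, the sections of the double dual of a torsion-free sheaf over an open set are the rational sections that belong to its stalk at every codimension one point of that set.

\subsection{Syzygy bundles}

Let $I=(f_1,f_2,f_3)\subseteq R$ be a homogeneous ideal of height at least two, with $\deg f_j=d_j$, and set $e=d_1+d_2+d_3-3$. Define $\E$ by the exact sequence
$$0\longrightarrow \E\longrightarrow \bigoplus_{j=1}^3\O(-d_j)\longrightarrow \widetilde I\longrightarrow 0.$$
The sheaf $\E$ is reflexive, hence a rank two bundle. Line bundles on $\P^2$ have no first cohomology, so
\begin{equation}\label{syzygy bundle}
c_1(\E)=-e-3\qquad\text{and}\qquad \bigoplus_{j\in\mathbb Z}H^1(\E(j))\cong I^{\rm sat}/I.
\end{equation}
If $I$ has height three, then $I^{\rm sat}/I=R/I$.

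\subsection{The generic line}\label{generic line}

Let $\KK=\K(a,b)$ for indeterminates $a,b$, and write
$$S=\KK[x,y,z],\qquad L=z+ax+by.$$
Let $\Lambda\subseteq \P^2_\KK$ be the line $L=0$, with generic point $\eta$. No $\K$-point of $\P^2$ lies on $\Lambda$. We use the same symbol for a vector bundle $\F$ on $\P^2_\K$ and for its base change to $\KK$. Let $\F/L^k$ denote the cokernel of $L^k:\F(-k)\to\F$. This sheaf has no embedded points, so all of its stalks embed in its stalk at $\eta$.

\begin{defn}
We write $W_k(\F)=H^0(\P^2_\KK,\F/L^k)$. An element of $W_k(\F)$ \textit{extends} if it lies in the image of $H^0(\P^2_\KK,\F)$.
\end{defn}

\begin{rem}\label{division}
If $s\in W_k(\F)$ vanishes modulo $L^t$ for some $t\leq k$, then $s=L^ts'$ with $s'\in W_{k-t}(\F(-t))$. If $s'$ extends, then so does $s$.
\end{rem}

The derivations $\partial_a$ and $\partial_b$ of $\KK$ act on the local sections of $\F=\F\otimes_\K\KK$ through the second factor. As $\partial_aL=x$ and $\partial_bL=y$, they induce maps $W_k(\F)\to W_{k-1}(\F)$. The operator
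$$T=x\partial_b-y\partial_a$$
kills $L$, and therefore induces a map $W_k(\F)\to W_k(\F(1))$.

We will need local coordinates. The line $\Lambda$ is covered by the charts $x\neq 0$ and $y\neq 0$, which are exchanged by swapping $(x,a)$ with $(y,b)$. In the first chart set $x=1$ and $B=\K[b,y,z]$, so that $\K[a,b,y,z]=B[L]$. In the coordinates $b,y,z,L$ we have
\begin{equation}\label{coordinates}
\partial_a=\frac{\partial}{\partial L},\qquad T=\frac{\partial}{\partial b}.
\end{equation}
The coordinate ring of $\Lambda$ in this chart is a one-dimensional localization of $B$. A closed point $\xi$ of $\Lambda$ thus corresponds to a height one prime $\p=(h)$ of $B$. Writing hats for $L$-adic completions and $\kappa=\K(b,y,z)$, we have
$$\widehat\O_\xi=B_\p[[L]]\ \subseteq\ \kappa[[L]]=\widehat\O_\eta.$$

\subsection{Connections}

A \textit{connection} over a derivation $\partial$ is an additive operator $\nabla$ on a module satisfying $\nabla(fv)=\partial(f)v+f\nabla v$. We recall the formal existence theorem for linear differential equations, in the form given by Katz \cite[\S 8]{Katz70}.

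\begin{lemma}\label{formal solutions}
Let $C$ be a $\mathbb Q$-algebra, and let $H$ be a finite free $C[[L]]$-module with a connection $\nabla$ over $\partial/\partial L$. Then $H^\circ=\ker\nabla$ maps isomorphically onto $H/LH$. In particular, $H^\circ$ is a free $C$-module and $H=H^\circ[[L]]$.
\end{lemma}

\begin{proof}
The operator $\sum_{j\geq 0}(-L)^j\nabla^j/j!$ converges $L$-adically. It takes values in $H^\circ$, fixes $H^\circ$, kills $LH$, and is the identity modulo $L$. This proves the first claim, and the second follows from Nakayama's lemma.
\end{proof}

\section{Sections on a thickened line}\label{Sections}

Most of our work takes place in the following setting.

\begin{set}\label{setting}
Let $\F$ be a rank two vector bundle on $\P^2_\K$ with $m=c_1(\F)\geq -1$, and fix an isomorphism $\bigwedge^2\F\cong\O(m)$ over $\K$. Let $k\geq 2m+4$ and let $s\in W_k(\F)$.
\end{set}

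For $\alpha=(\alpha_1,\alpha_2)\in\mathbb N^2$, write $|\alpha|=\alpha_1+\alpha_2$, $\partial^\alpha=\partial_a^{\alpha_1}\partial_b^{\alpha_2}$, and
$$s_\alpha=\partial^\alpha s\in W_{k-|\alpha|}(\F).$$
The letter $\epsilon$ will always denote an index with $|\epsilon|=1$. Suppose that $j=\max\{|\alpha|,|\beta|\}\leq m+3$. Then $k-j>m$, so $W_{k-j}(\O(m))=(S/L^{k-j})_m=S_m$. Hence there is a unique form $P_{\alpha\beta}\in S_m$ with
$$P_{\alpha\beta}\equiv s_\alpha\wedge s_\beta \pmod{L^{k-j}}.$$
These forms are the entries of an alternating matrix. We denote its $4\times 4$ Pfaffians by
$$\Pf(\mu,\nu,\alpha,\beta)=P_{\mu\nu}P_{\alpha\beta}-P_{\mu\alpha}P_{\nu\beta}+P_{\mu\beta}P_{\nu\alpha}\in S_{2m}.$$

\begin{prop}\label{identities}
With the assumptions of Setting \ref{setting}, the following hold.
\begin{enumerate}
\item[(a)] If $|\alpha|,|\beta|\leq m+2$, then $\partial^\epsilon P_{\alpha\beta}=P_{\alpha+\epsilon,\beta}+P_{\alpha,\beta+\epsilon}$.
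\item[(b)] If $|\mu|,|\nu|,|\alpha|,|\beta|\leq j\leq m+3$, then $L^{k-j}$ divides $\Pf(\mu,\nu,\alpha,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Leibniz rule, the two sides of (a) agree modulo $L^{k-m-3}$. They have degree $m<k-m-3$, so they are equal. Part (b) is the Pl\"ucker relation among four sections of a rank two bundle on the scheme $L^{k-j}=0$.
\end{proof}

\begin{defn}
The section $s$ is \textit{degenerate} if $P_{0\epsilon}=0$ for both indices $\epsilon$. Otherwise it is \textit{nondegenerate}.
\end{defn}

We consider these two cases in turn.

\section{Extension in the degenerate case}\label{degenerate section}

Here the direction of $s$ does not move with the line, so it comes from a subsheaf of $\F$. This is the usual Grauert--M\"ulich argument \cite{GM75,Barth77}, carried out to higher order.

\begin{lemma}\label{constant direction}
Let $\F$ be any rank two bundle on $\P^2_\K$, let $k\geq 1$, and let $s\in W_k(\F)$ be nonzero modulo $L$. If
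$$s\wedge Ts\equiv 0 \pmod L\qquad\text{and}\qquad s\wedge\partial_as\equiv 0\pmod{L^{k-1}},$$
then $s$ extends.
\end{lemma}

\begin{proof}
We work in the chart $x=1$. Choose a basis $v_1,v_2$ of the generic fiber of $\F$ over $\K(y,z)$. Since $\K(y,z)\subseteq\O_\eta$, it is also a basis of $\F_\eta$. After possibly swapping $v_1$ and $v_2$, we may write $s=u(v_1+\rho v_2)$ at $\eta$, where $u,\rho\in\kappa[L]/(L^k)$ and $u$ is a unit. By (\ref{coordinates}), the second congruence says that $\partial\rho/\partial L\equiv 0$ modulo $L^{k-1}$, so $\rho\in\kappa$. The first then says that $\partial\rho/\partial b=0$, so $\rho\in\K(y,z)$.

The rational section $v_1+\rho v_2$ therefore spans a saturated rank one subsheaf of $\F$ defined over $\K$. This subsheaf is reflexive, hence isomorphic to some $\O(t)$. The quotient is locally free outside finitely many $\K$-points, so $\O(t)$ is a subbundle near $\Lambda$. The image of $s$ in the quotient vanishes at $\eta$, and hence everywhere. Thus $s\in W_k(\O(t))$, and it extends because $H^1(\O(t-k))=0$.
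\end{proof}

\begin{cor}\label{negative degree}
If $\F$ is a rank two bundle on $\P^2_\K$ with $c_1(\F)\leq -2$, then every element of $W_k(\F)$ extends, for all $k\geq 1$.
\end{cor}

\begin{proof}
For $k=1$, the product $s\wedge Ts$ lies in $H^0(\O_\Lambda(c_1(\F)+1))=0$, so Lemma \ref{constant direction} applies to every nonzero $s$. For $k>1$, the case $k=1$ lets us subtract a global section and assume that $s\equiv 0$ modulo $L$. We conclude by Remark \ref{division} and induction on $k$, applied to $\F(-1)$.
\end{proof}

\begin{thm}\label{degenerate theorem}
With the assumptions of Setting \ref{setting}, assume that $s$ is degenerate and nonzero modulo $L$. Then $s$ extends.
\end{thm}

\begin{proof}
Both $s\wedge\partial_as$ and $s\wedge\partial_bs$ vanish modulo $L^{k-1}$, and $k\geq 2$. Hence Lemma \ref{constant direction} applies.
\end{proof}

\section{Extension in the nondegenerate case}\label{nondegenerate section}

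Throughout this section we work in Setting \ref{setting} and assume that $P_{0\epsilon_0}\neq 0$ for some $|\epsilon_0|=1$. In particular, $m\geq 0$. For $1\leq j\leq m+3$, set
$$g_j=\gcd\{P_{\alpha\beta}\,:\,|\alpha|,|\beta|\leq j\}\in S.$$
Then $g_{j+1}$ divides $g_j$, and $\deg g_1\leq m$. Let $n\geq 1$ be the least integer with $\deg g_{n+1}=\deg g_n$. The degrees decrease strictly before that point, so $n$ exists and
\begin{equation}\label{gcd degrees}
n\leq m+1,\qquad \deg g_j\leq m+1-j\quad\text{for }1\leq j\leq n.
\end{equation}
After rescaling, we write $g=g_n=g_{n+1}$.

\begin{rem}\label{L does not divide g}
The form $g$ is not divisible by $L$. Indeed, suppose that $L$ divides $g$ exactly $c\geq 1$ times. Then it divides some $P_{\alpha\beta}$ with $|\alpha|,|\beta|\leq n$ exactly $c$ times, and so it divides $\partial_aP_{\alpha\beta}$ exactly $c-1$ times. This is impossible, as $g=g_{n+1}$ divides $\partial_aP_{\alpha\beta}$ by Proposition \ref{identities}(a).
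\end{rem}

Let $\Omega$ be the function field of $\P^2_\KK$, and let $\D_j=\bigoplus_{|\alpha|\leq j}\Omega\,\partial^\alpha$ be the space of differential operators in $\partial_a,\partial_b$ of order at most $j$. The rule $\langle\partial^\alpha,\partial^\beta\rangle=P_{\alpha\beta}$ defines an alternating $\Omega$-bilinear form on $\D_{m+3}$. Its values are homogeneous rational functions of degree $m$, which form a one-dimensional space over $\Omega$. Proposition \ref{identities}(a) gives
\begin{equation}\label{Leibniz}
\partial^\epsilon\langle X,Y\rangle=\langle\partial^\epsilon X,Y\rangle+\langle X,\partial^\epsilon Y\rangle\qquad\text{for }X,Y\in\D_{m+2},
\end{equation}
where $\partial^\epsilon X$ denotes the composition of operators.

Each differentiation costs one power of $L$. The point of the next proof is that, by (\ref{gcd degrees}), this loss is repaid by a drop in the degree of $g_j$.

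\begin{prop}\label{rank two}
The form $\langle\,,\rangle$ has rank two on $\D_{n+2}$.
\end{prop}

\begin{proof}
The form is nondegenerate on the plane $\Pi\subseteq\D_1$ spanned by $1$ and $\partial^{\epsilon_0}$. By Proposition \ref{identities}(b), the Pfaffians with indices of order at most three are divisible by $L^{k-3}$. They have degree $2m<k-3$, so they vanish. Thus the rank on $\D_3$ is two.

Suppose that the rank on $\D_j$ is two, where $3\leq j\leq n+1$. We show that it is two on $\D_{j+1}$. Let $Z$ be the radical of the form on $\D_j$, so that $\D_j=\Pi\oplus Z$. Set
$$Z'=Z+\Omega\,\partial_aZ+\Omega\,\partial_bZ\subseteq\D_{j+1},$$
where the last two terms denote $\Omega$-spans. Since $j\leq m+2$, equation (\ref{Leibniz}) shows that $Z'$ is orthogonal to $\D_{j-1}$. Moreover, $\D_{j+1}=\Pi+Z'$ because $\partial^\epsilon\Pi\subseteq\D_2\subseteq\D_j$. As $\Pi$ is nondegenerate, this sum is direct.

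For $|\alpha|\leq j+1$, write $\partial^\alpha=\pi_\alpha+X_\alpha$ with $\pi_\alpha\in\Pi$ and $X_\alpha\in Z'$. Setting $E_{\alpha\beta}=\langle X_\alpha,X_\beta\rangle$, we have
$$P_{\alpha\beta}=\langle\pi_\alpha,\pi_\beta\rangle+E_{\alpha\beta}.$$
If $|\mu|\leq j-1$, then $X_\mu\in\D_{j-1}$, and so $E_{\mu\beta}=0$ for all $\beta$. The $4\times4$ Pfaffians of the matrix $(\langle\pi_\alpha,\pi_\beta\rangle)$ vanish, since $\dim\Pi=2$. It follows that
$$\Pf(\mu,\nu,\alpha,\beta)=P_{\mu\nu}E_{\alpha\beta}\qquad\text{for }|\mu|,|\nu|\leq j-1\text{ and }|\alpha|,|\beta|\leq j+1.$$
By Proposition \ref{identities}(b), all of these products lie in $L^{k-j-1}S$. Taking the greatest common divisor over $\mu$ and $\nu$, unique factorization gives
$$g_{j-1}E_{\alpha\beta}\in L^{k-j-1}S.$$
On the other hand, (\ref{gcd degrees}) shows that this form has degree
$$m+\deg g_{j-1}\leq 2m+2-j<k-j-1.$$
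Hence every $E_{\alpha\beta}$ is zero, and the rank on $\D_{j+1}$ is two.
\end{proof}

Let $N$ be the quotient of $\D_{n+2}$ by the radical of the form, and let $\sigma_\alpha\in N$ be the class of $\partial^\alpha$. By Proposition \ref{rank two}, the space $N$ has dimension two and is the image of $\D_1$. In particular, an element of $\D_{n+2}$ lies in the radical as soon as it is orthogonal to $\D_1$.

If $X\in\D_{n+1}$ lies in the radical, then $\partial^\epsilon X$ is orthogonal to $\D_1$ by (\ref{Leibniz}), and so it also lies in the radical. We may therefore define connections on $N$ by
$$\nabla_a[X]=[\partial_aX],\qquad\nabla_b[X]=[\partial_bX]\qquad\text{for }X\in\D_{n+1}.$$
Computing with representatives in $\D_1$ shows that $\nabla_a$ and $\nabla_b$ commute.

We regard $N$ as a constant sheaf on $\P^2_\KK$, and let $\M\subseteq N$ be the double dual of $\sum_{|\alpha|\leq n}\O\,\sigma_\alpha$.

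\begin{prop}\label{lattice}
The sheaf $\M$ is a rank two vector bundle with the following properties.
\begin{enumerate}
\item[(a)] The form identifies $\bigwedge^2\M$ with the subsheaf $g\cdot\O(m-\deg g)$ of $\O(m)$.
\item[(b)] Each $\sigma_\alpha$ with $|\alpha|\leq n+1$ is a global section of $\M$, and $\M$ is stable under $\nabla_a$ and $\nabla_b$.
\end{enumerate}
\end{prop}

\begin{proof}
The sheaf $\M$ is reflexive of rank two. It is therefore locally free, and both assertions may be checked at points $\zeta$ of codimension one. Over the discrete valuation ring $\O_\zeta$ we have free modules of rank two
$$\M_\zeta=\sum_{|\alpha|\leq n}\O_\zeta\,\sigma_\alpha\ \subseteq\sum_{|\alpha|\leq n+1}\O_\zeta\,\sigma_\alpha.$$
The values of the form on these modules are generated by $g_n$ and $g_{n+1}$, respectively. This proves (a). Since $g_n=g_{n+1}$, the determinant of the inclusion is a unit, so the two modules are equal. The derivations $\partial_a,\partial_b$ preserve $\O_\zeta$, and the connections take each $\sigma_\alpha$ with $|\alpha|\leq n$ to some $\sigma_{\alpha+\epsilon}$. This proves (b).
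\end{proof}

We now compare $\M$ with $\F$. The bundle $\HH=\mathcal{H}om(\M,\F)$ carries commuting connections, given by $\nabla_a\varphi=\partial_a\circ\varphi-\varphi\circ\nabla_a$ and similarly for $\nabla_b$. Set
$$t=k-n-1,$$
and note that $t\geq m+2$ by (\ref{gcd degrees}).

\begin{prop}\label{horizontal map}
There exists $\iota\in\widehat\HH_\eta$ such that $\nabla_a\iota=\nabla_b\iota=0$ and
\begin{equation}\label{iota congruence}
\iota(\sigma_\alpha)\equiv s_\alpha\pmod{L^t}\qquad\text{for }|\alpha|\leq n.
\end{equation}
\end{prop}

\begin{proof}
By Remark \ref{L does not divide g}, there are indices $\mu,\nu$ of order at most $n$ such that $L$ does not divide $P_{\mu\nu}$. Then $\sigma_\mu,\sigma_\nu$ is a basis of $\M_\eta$. Let $\varphi\in\HH_\eta$ send this basis to lifts of $s_\mu$ and $s_\nu$ in $\F_\eta$. For $|\alpha|\leq n+1$, Cramer's rule gives
$$P_{\mu\nu}\sigma_\alpha=P_{\alpha\nu}\sigma_\mu+P_{\mu\alpha}\sigma_\nu\qquad\text{and}\qquad P_{\mu\nu}s_\alpha\equiv P_{\alpha\nu}s_\mu+P_{\mu\alpha}s_\nu\pmod{L^t}.$$
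Hence $\varphi(\sigma_\alpha)\equiv s_\alpha$ modulo $L^t$ for all such $\alpha$. Applying this to $\mu+\epsilon$ and $\nu+\epsilon$, we find that $\nabla_a\varphi$ and $\nabla_b\varphi$ vanish modulo $L^t$.

In the chart $x=1$, Lemma \ref{formal solutions} lets us write $\varphi=\sum_{j\geq 0}\varphi_jL^j$ with $\nabla_a\varphi_j=0$. Since $\nabla_a\varphi=\sum_j j\varphi_jL^{j-1}$, we have $\varphi_1=\cdots=\varphi_t=0$. Set $\iota=\varphi_0$. Then $\iota\equiv\varphi$ modulo $L^{t+1}$, which gives (\ref{iota congruence}) and shows that $\nabla_b\iota$ vanishes modulo $L$. As $\nabla_b\iota$ is killed by $\nabla_a$, it is zero by Lemma \ref{formal solutions}.
\end{proof}

The map $\iota$ is defined to all orders in $L$, but so far only at the generic point of $\Lambda$. It could have poles at points where the sections $\sigma_\alpha$ fail to generate $\M$. Excluding these requires a global argument.

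\begin{prop}\label{no poles}
We have $\iota\in\widehat\HH_\xi$ for every closed point $\xi\in\Lambda$.
\end{prop}

\begin{proof}
The conclusions of Proposition \ref{horizontal map} are symmetric in $(x,a)$ and $(y,b)$, so we may assume that $\xi$ lies in the chart $x=1$. Let $\p=(h)$ be the corresponding prime of $B$, as in Section \ref{generic line}. By Lemma \ref{formal solutions}, we have $\widehat\HH_\xi=H^\circ[[L]]$, where $H^\circ=\ker\nabla_a$ is a free $B_\p$-module. The kernel of $\nabla_a$ on $\widehat\HH_\eta$ is then $H^\circ\otimes_{B_\p}\kappa$, and it contains $\iota$. Suppose that $\iota\notin H^\circ$. Then there is an integer $c\geq 1$ such that
$$\iota'=h^c\iota\in H^\circ\setminus hH^\circ.$$

We first show that $h$ does not involve $b$. The connection $\nabla_T=\nabla_b-y\nabla_a$ commutes with $\nabla_a$, so it preserves $H^\circ$. Since $\nabla_T\iota=0$, we obtain
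$$\nabla_T\iota'=c\,\frac{Th}{h}\,\iota'\in H^\circ.$$
Thus $h$ divides $Th=\partial h/\partial b$, which forces $\partial h/\partial b=0$. Hence $h\in\K[y,z]$. Let $\bar h\in R$ be its homogenization.

The equations $\bar h=x=0$ define finitely many $\K$-points, none of which lies on $\Lambda$. In the chart $x=1$, the element $h$ generates the prime ideal of $\xi$ on $\Lambda$. Therefore the ideal $(\bar h,L^t)\subseteq S$ defines a scheme supported at $\xi$ alone. Being a complete intersection, this ideal is saturated. A form of $S$ thus belongs to it as soon as it does so locally at $\xi$.

Now let $|\alpha|\leq n$. The section $s_\alpha$ is regular at $\xi$, and $L^t\widehat\F_\eta\cap\widehat\F_\xi=L^t\widehat\F_\xi$. Multiplying (\ref{iota congruence}) by $h^c$ therefore gives
$$\iota'(\sigma_\alpha)\in(h,L^t)\widehat\F_\xi.$$
The map $\iota'$ is nonzero modulo the maximal ideal $(h,L)$. Hence one of its two components is a surjection $\widehat\M_\xi\to\widehat\O_\xi$, which we take as the first coordinate for a basis of $\widehat\M_\xi$. In this basis, the first coordinate of every $\sigma_\alpha$ lies in $(h,L^t)$, and so does the determinant of any two of them. By Proposition \ref{lattice}(a), these determinants agree with the forms $P_{\alpha\beta}/g$ up to a unit. We conclude that
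$$P_{\alpha\beta}/g\in(\bar h,L^t)\qquad\text{for all }|\alpha|,|\beta|\leq n.$$
These forms have degree at most $m<t$, so they are all divisible by $\bar h$. This contradicts the definition of $g$ as the greatest common divisor.
\end{proof}

\begin{thm}\label{nondegenerate theorem}
With the assumptions of Setting \ref{setting}, assume that $s$ is nondegenerate. Then $s$ extends.
\end{thm}

\begin{proof}
By Serre duality and Serre vanishing, we may choose $q\geq k$ with $H^1(\F(-q))=0$. By Proposition \ref{no poles}, the class of $\iota(\sigma_0)$ modulo $L^q$ lies in every stalk of $\F/L^q$ along $\Lambda$, so it defines an element of $W_q(\F)$. By the choice of $q$, this element lifts to a global section $v$ of $\F$ over $\KK$.

From (\ref{iota congruence}) we have $s-v=L^ts'$ for some $s'\in W_{k-t}(\F(-t))$. Since $c_1(\F(-t))=m-2t\leq -2$, the section $s'$ extends by Corollary \ref{negative degree}. Hence $s$ extends.
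\end{proof}

\section{Lefschetz properties}\label{Lefschetz section}

We now combine the two cases.

\begin{thm}\label{extension theorem}
Let $\F$ be a rank two vector bundle on $\P^2_\K$ with $c_1(\F)=m$, and let $k\geq\max\{1,2m+4\}$. For a general linear form $\ell$, the map
$$\ell^k:\,H^1(\F(-k))\longrightarrow H^1(\F)$$
is injective. Equivalently, every section of $\F$ on the scheme $\ell^k=0$ is the restriction of a global section.
\end{thm}

\begin{proof}
We show by induction on $m$ that every $s\in W_k(\F)$ extends. For $m\leq -2$ this is Corollary \ref{negative degree}. Let $m\geq -1$, so that we are in Setting \ref{setting}. If $s\equiv 0$ modulo $L$, we use Remark \ref{division} and apply the induction hypothesis to $\F(-1)$ and $k-1$. This is allowed because $k-1\geq\max\{1,2(m-2)+4\}$. Otherwise $s$ extends by Theorem \ref{degenerate theorem} or Theorem \ref{nondegenerate theorem}.

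The cohomology sequence of $0\to\F(-k)\to\F\to\F/L^k\to 0$ now shows that $L^k$ is injective on $H^1(\P^2_\K,\F(-k))\otimes_\K\KK$. The matrix of this map has entries in $\K[a,b]$, so it remains injective for general values of $a$ and $b$. The same cohomology sequence for $\ell$ gives the equivalent formulation.
\end{proof}

\begin{cor}\label{bundle corollary}
Let $\E$ be a rank two vector bundle on $\P^2_\K$, and set $e=-c_1(\E)-3$. For a general linear form $\ell$ and $k\geq 1$, the map
$$\ell^k:\,H^1(\E(i))\longrightarrow H^1(\E(i+k))$$
is injective if $4i+3k\leq 2e+2$, and surjective if $4i+k\geq 2e-2$.
\end{cor}

\begin{proof}
The bundle $\F=\E(i+k)$ has $m=2i+2k-e-3$, so the condition $k\geq 2m+4$ reads $4i+3k\leq 2e+2$. This gives the first claim. Since $\E^\vee\cong\E(e+3)$, Serre duality identifies the transpose of our map with
$$\ell^k:\,H^1(\E(e-i-k))\longrightarrow H^1(\E(e-i)).$$
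By the first claim, this is injective if $4(e-i-k)+3k\leq 2e+2$, that is, if $4i+k\geq 2e-2$. Only finitely many of the spaces $H^1(\E(j))$ are nonzero, so one general form $\ell$ works for all $i$ and $k$.
\end{proof}

\begin{thm}\label{Lefschetz theorem}
Let $I=(f_1,f_2,f_3)\subseteq\K[x,y,z]$ be a homogeneous ideal of height at least two, and set $e=\sum_j\deg f_j-3$. Let $A=I^{\rm sat}/I$, so that $A=R/I$ if $I$ has height three. For a general linear form $\ell$ and $k\geq 1$, the map $\ell^k:A_i\to A_{i+k}$ is injective if $4i+3k\leq 2e+2$, and surjective if $4i+k\geq 2e-2$. In particular, it has maximal rank for all but at most $\lfloor (k-1)/2\rfloor$ values of $i$.
\end{thm}

\begin{proof}
Apply Corollary \ref{bundle corollary} to the syzygy bundle, using (\ref{syzygy bundle}). The remaining values of $i$ satisfy
\begin{equation}\label{window}
2e+3-3k\leq 4i\leq 2e-3-k.
\end{equation}
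This range is empty for $k\leq 2$. For $k\geq 3$ it consists of $2k-5$ consecutive integers, of which at most $\lfloor (k-1)/2\rfloor$ are multiples of four.
\end{proof}

The case of height two includes the Jacobian module of a singular reduced plane curve of degree $d$, where $e=3d-6$. There, Theorem \ref{Lefschetz theorem} extends the Lefschetz theorem of \cite{DP16} to higher powers.

As a graded $\K[\ell]$-module, $A$ is a direct sum of cyclic modules, called its \textit{Jordan strings}.

\begin{cor}\label{strings}
With the assumptions of Theorem \ref{Lefschetz theorem}, suppose that a Jordan string of $\ell$ occupies the degrees $p,\ldots,q$. Then $3p+q\leq 2e\leq p+3q$.
\end{cor}

\begin{proof}
Let $k=q-p+1$. The generator of the string is killed by $\ell^k$, so $\ell^k$ is not injective on $A_p$. Hence $4p+3k\geq 2e+3$, which is the second inequality. The last element of the string does not lie in $\ell^kA$, so $\ell^k:A_{p-1}\to A_q$ is not surjective. Hence $4(p-1)+k\leq 2e-3$, which is the first.
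\end{proof}

\begin{ex}
Let $A$ be defined by any regular sequence of three forms of degree $10$, so that $e=27$. The weak Lefschetz property shows that $\ell^9:A_i\to A_{i+9}$ is injective for $i\leq 5$ and surjective for $i\geq 13$. Theorem \ref{Lefschetz theorem} gives injectivity for $i\leq 7$ and surjectivity for $i\geq 11$.

For $k=4$, the range (\ref{window}) contains a multiple of four only when $e$ is even. Thus $\ell^4$ has maximal rank in every degree on this algebra, and on every height three complete intersection of odd socle degree.
\end{ex}

\begin{rem}\label{lower bound}
Any bound on $k$ in Theorem \ref{extension theorem} must grow at least linearly with $m$. Fix $m\geq -1$ and let $k=m+2$. Take a complete intersection of three forms of the same large degree, chosen so that $i=(e+1-k)/2$ is an integer. Its Hilbert function is symmetric and strictly increasing up to degree $e/2$. Hence $\dim A_{i+k}=\dim A_{i-1}<\dim A_i$. The conclusion of Theorem \ref{extension theorem} therefore fails for $\F=\E(i+k)$, which has first Chern class $m$.
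\end{rem}

\section{Open questions}\label{Questions}

\begin{quest}
For $m\geq -1$, the best possible bound on $k$ in Theorem \ref{extension theorem} lies between $m+3$ and $2m+4$, by Remark \ref{lower bound}. Is it $m+3$? For the twists of the syzygy bundle of a complete intersection, this is equivalent to the strong Lefschetz property.
\end{quest}

\begin{quest}
The forms $P_{\alpha\beta}$ are defined for all indices of order less than $k-m$. The factor of two in our bound comes from the proof that they form a matrix of rank two. For smaller $k$, our degree count no longer excludes a higher rank. Can an analysis of the larger Pfaffians prove Theorem \ref{extension theorem} for $k\geq m+o(m)$? This would show that long Jordan strings are asymptotically centered at the middle degree.
\end{quest}

\end{document}
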